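# Finite support in permissive-nominal logic: strong completeness, elementary transfer, and their exact limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabbay proved that a formula of permissive-nominal logic is valid over finitely supported models if and only if it is valid over models with "medium" support. He left open the problem of finding a complete proof system for this validity. We give a cut-free, strongly complete one. We extend the transfer theorem to arbitrary sets of sentences, to an optimal class of models, and to all cardinalities. We then determine exactly which permission sets and permutations admit completeness over finite support. With shift permutations, no effective complete system exists, even for equations.

## 1. Introduction

### Previous results

Permissive-nominal logic (PNL) is first-order logic over nominal terms. Each quantifier ranges over the elements supported by a *permission set* of atoms. Gabbay [G] uses the permission set $\mathbb A^<$ and finite permutations. His two main theorems state:

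* Equational consequence is the same over finitely supported and over permissive-nominal interpretations [G, Theorem 6.8].
* A PNL formula is valid over finite support if and only if it is valid over medium support [G, Theorem 7.15]. Medium supports lie, up to a finite permutation, in a fixed infinite, coinfinite part of $\mathbb A^<$.

He gives counterexamples to transfer when permission sets may be arbitrary finite modifications of $\mathbb A^<$, and when a shift permutation is added [G, §8]. He asks for a complete proof system for medium support [G, §7.4]. He also conjectures, informally, that nominal syntax cannot count atoms or supports that are no smaller than its permutations [G, §9].

Completeness over finite support is known for nominal *equational* logics [CP, GM]. At first order, the calculus of Dowek and Gabbay [DG] is complete for infinitely supported models. Pitts's nominal logic is incomplete for finite support [P], and Cheney [C] proved it complete for ideal-supported models. I know of no later improvement of the theorems of [G].

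### New results

**Theorem A** (§3) and its corollaries give the following, for PNL with equality.

1. A cut-free sequent calculus is sound and strongly complete for finite support, and for medium support. This solves the problem of [G, §7.4] and gives compactness over finite support.
2. Transfer holds for arbitrary sets of sentences, and model by model. A structure is elementarily equivalent to a finitely supported one **if and only if** it satisfies an explicit axiom scheme. The scheme holds whenever every support omits infinitely many atoms of each sort of $\mathbb A^<$. All finite modifications of $\mathbb A^<$ are allowed as permission sets.
3. The same holds with "finite" replaced by "of size less than $\kappa$", independently of the number of atoms. This proves a precise form of the conjecture of [G, §9].

**Theorem B** (§6) classifies the choices of permission sets and permutations, for one sort of atoms. Over finite support, first-order consequence is either recursively enumerable (r.e.) or $\Pi^1_1$-complete. Equational consequence is either r.e. or $\Pi^0_2$-complete. Simple combinatorial conditions decide which case holds.

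Section 5 also shows that [G, Theorem 6.8] needs an extra hypothesis when constants have infinite permission sets.

Our rule $(\forall R)$ is modelled on the raising rule of the $\nabla$-logics of Tiu [T] and of Gacek, Miller and Nadathur [GMN]. The completeness proof uses the standard Hintikka construction. The positive equational entries of Theorem B are close to [CP, GM] and are included to complete the classification.

## 2. Syntax and semantics

### Atoms

Fix an infinite cardinal $\kappa$, and call a set **small** if it has size less than $\kappa$. The main case is $\kappa=\omega$, where small means finite.

The set $\mathbb A$ of atoms is a disjoint union of sets $\mathbb A_\nu$, indexed by a nonempty set of name sorts. A set of atoms is **large** if it contains at least $\kappa$ atoms of each sort. Fix $U\subseteq\mathbb A$ with both $U$ and $\mathbb A\setminus U$ large; it plays the role of $\mathbb A^<$. Put $U_\nu=U\cap\mathbb A_\nu$. A set $B$ is **bounded** if $B\setminus U$ is small, and **regular** if $B\triangle U$ is small.

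Let $G$ be the group of sort-preserving bijections $\pi$ of $\mathbb A$ whose set $\mathrm{mv}(\pi)$ of moved atoms is small. If $E$ is small and $L$ is large, some involution in $G$ exchanges $E$ with a subset of $L\setminus E$ and fixes everything else. We say that it *swaps $E$ into $L$*.

A set $B$ **supports** an element $x$ of a $G$-set if every $\pi\in G$ fixing $B$ pointwise fixes $x$. In that case $\pi B$ supports $\pi x$ for every $\pi\in G$.

**Lemma 1.** If bounded sets $B$ and $C$ support $x$, so does $B\cap C$.

*Proof.* Let $\pi$ fix $B\cap C$ pointwise. Let $\sigma$ swap $\mathrm{mv}(\pi)\cap B$ into the complement of $B\cup C\cup\mathrm{mv}(\pi)$. Then $\sigma$ fixes $C$ pointwise and $\sigma\pi\sigma$ fixes $B$ pointwise. Both therefore fix $x$, and hence so does $\pi$. ∎

### Syntax

Sorts are $\alpha::=\nu\mid\tau\mid(\alpha_1,\dots,\alpha_n)\mid[\nu]\alpha$, where $\tau$ is a base sort and $n\ge0$. A signature has term-formers $f:(\alpha)\tau$ and predicates $P:\alpha$.

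Each unknown $X$ has a sort and a bounded permission set $p(X)$. We assume as many unknowns of each kind as needed. Terms and formulas are the well-sorted expressions

$$r::=a\mid\pi\cdot X\mid f(r)\mid(r_1,\dots,r_n)\mid[a]r,$$
$$\varphi::=\bot\mid r=s\mid P(r)\mid\varphi\Rightarrow\psi\mid\forall X.\varphi\quad(p(X)\text{ regular}).$$

The first three kinds of formula are *atomic*. Other connectives are abbreviations, and $X$ abbreviates $\mathrm{id}\cdot X$.

An unknown with small permission set is a **parameter**; parameters are never bound. A term or formula is **ground** if all its free unknowns are parameters. A *sentence* has no free unknowns. The constants of [G] are treated as free unknowns.

Permutations act on terms and atomic formulas by $\pi\cdot a=\pi(a)$, $\pi\cdot(\rho\cdot X)=(\pi\rho)\cdot X$ and $\pi\cdot[a]r=[\pi(a)]\pi\cdot r$, commuting with the other constructors. Free atoms are given by
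$$\mathrm{fa}(a)=\{a\},\qquad\mathrm{fa}(\pi\cdot X)=\pi\,p(X),\qquad\mathrm{fa}([a]r)=\mathrm{fa}(r)\setminus\{a\},$$
and by unions otherwise. The substitution $\varphi[r/X]$ replaces each free $\pi\cdot X$ by $\pi\cdot r$.

We attach two small sets to a formula, and likewise to a term or a finite set of formulas.

* $\mathrm{ex}(\varphi)$ consists of the atoms written in $\varphi$, including binders; the atoms moved by permutations written in $\varphi$; and $p(X)\triangle U$ for each quantified $X$.
* $\mathrm{at}(\varphi)$ consists of $\mathrm{ex}(\varphi)$; the set $p(c)$ for each parameter $c$ in $\varphi$; and $p(X)\setminus U$ for each other free unknown $X$.

### Structures

A **structure** $M$ gives each sort a $G$-set $M_\alpha$ in which every element has a bounded support and some element is supported by $U$. It also provides:

* equivariant injections $\mathbb A_\nu\to M_\nu$ and $\prod_iM_{\alpha_i}\to M_{(\alpha_1,\dots,\alpha_n)}$;
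* equivariant maps $\mathbb A_\nu\times M_\alpha\to M_{[\nu]\alpha}$, written $[a]x$ and injective in $x$ for fixed $a$, such that $B\setminus\{a\}$ supports $[a]x$ whenever a bounded set $B$ supports $x$;
* an equivariant function for each term-former and an equivariant subset for each predicate.

For $\kappa=\omega$, the second item is the same as an equivariant injection of the usual abstraction set $[\mathbb A_\nu]M_\alpha$, because it gives $[a]x=[b](a\,b)x$ for fresh $b$. As in [G, Definition 3.10], the maps for atoms, tuples and abstractions need not be onto. If they are onto, $M$ is *standard*. Our explicit examples are standard, so we specify only their base sorts.

An **assignment** $\varsigma$ gives values of the right sorts to the free unknowns under consideration. It is a **valuation** if $p(X)$ supports $\varsigma(X)$ for each $X$. We evaluate terms and formulas under arbitrary assignments. The term $\pi\cdot X$ denotes $\pi\varsigma(X)$, and $\forall X$ ranges over the elements supported by $p(X)$.

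By induction, $[\![\pi\cdot r]\!]_\varsigma=\pi[\![r]\!]_\varsigma$. Hence, for ground $r$, the formula $\varphi[r/X]$ holds under $\varsigma$ if and only if $\varphi$ holds under $\varsigma[X:=[\![r]\!]_\varsigma]$.

For a class $\mathcal C$ of structures, $\Gamma\models_{\mathcal C}\Delta$ means that no valuation in a member of $\mathcal C$ makes all of $\Gamma$ true and all of $\Delta$ false.

A structure is **small-supported** if every element has a small support. It is **roomy** if every element has a bounded support $B$ with $U\setminus B$ large. Since tupling is injective, finitely many elements of a roomy structure have a common support of this kind. Small-supported structures are roomy, and so are those with medium support.

## 3. The transfer and completeness theorem

### The avoidance scheme

Let the free unknowns of $\varphi$ be among the distinct unknowns $\vec X,\vec Y$, all with regular permission sets. Let $E\subseteq U\setminus\mathrm{ex}(\varphi)$ be small and disjoint from every $p(Y_j)$. Let $X_i'$ be new unknowns with $p(X'_i)=p(X_i)\setminus E$. The scheme **Av** consists of all the sentences
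$$\forall\vec Y\,\bigl(\exists\vec X.\varphi\ \Rightarrow\ \exists\vec X'.\varphi[\vec X'/\vec X]\bigr).$$
It says that witnesses can avoid atoms that are irrelevant to the formula.

### The calculus

For a set $\Gamma$ of ground formulas, let $\mathrm{Cl}(\Gamma)$ be the least set of ground atomic formulas that contains the atomic members of $\Gamma$ and is closed under these rules.

* **(C1)** Equality is reflexive, symmetric and transitive, and is a congruence for tuples, term-formers and each $[a](-)$. From $r=s$ and $P(r)$ infer $P(s)$.
* **(C2)** From $\theta$ infer $\pi\cdot\theta$.
* **(C3)** Infer $\pi\cdot r=r$ if $\pi$ fixes $\mathrm{fa}(r)$ pointwise.
* **(C4)** From $(r_1,\dots,r_n)=(s_1,\dots,s_n)$ infer $r_i=s_i$. From $[a]r=[a]s$ infer $r=s$. From $a=b$, for distinct atoms, infer $\bot$.

Sequents are pairs of finite sets of ground formulas. The axioms are the sequents $\Gamma\vdash\Delta$ such that $\mathrm{Cl}(\Gamma)$ meets $\Delta\cup\{\bot\}$. The rules are weakening and

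$$\frac{\Gamma\vdash\varphi,\Delta\qquad\Gamma,\psi\vdash\Delta}{\Gamma,\varphi\Rightarrow\psi\vdash\Delta}\,(\Rightarrow\! L)\qquad\quad\frac{\Gamma,\varphi\vdash\psi,\Delta}{\Gamma\vdash\varphi\Rightarrow\psi,\Delta}\,(\Rightarrow\! R)$$

$$\frac{\Gamma,\varphi[r/X]\vdash\Delta}{\Gamma,\forall X.\varphi\vdash\Delta}\,(\forall L)\qquad\quad\frac{\Gamma\vdash\varphi[c/X],\Delta}{\Gamma\vdash\forall X.\varphi,\Delta}\,(\forall R).$$

In $(\forall L)$, the term $r$ is ground and $\mathrm{fa}(r)\subseteq p(X)$. In $(\forall R)$, the parameter $c$ does not occur in the conclusion and has the *small* permission set
$$p(c)=p(X)\cap\mathrm{at}(\forall X.\varphi).$$
This is the essential difference from [DG], where the eigenvariable keeps the whole of $p(X)$.

### Statement

Given sets of formulas $\Gamma,\Delta$, let $F_0$ be the union of $\mathrm{at}(\varphi)$ over their non-ground members. Call $(\Gamma,\Delta)$ **admissible** if $F_0$ is small. All finite pairs are admissible, and so are all pairs of sets of sentences or ground formulas.

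For an admissible pair, form $(\Gamma^\circ,\Delta^\circ)$ by replacing each free non-parameter $X$ by a new parameter with permission set $p(X)\cap F_0$.

**Theorem A.** For every admissible pair $(\Gamma,\Delta)$, the following are equivalent.

1. $\Gamma_1\vdash\Delta_1$ is derivable for some finite $\Gamma_1\subseteq\Gamma^\circ$ and $\Delta_1\subseteq\Delta^\circ$.
2. $\Gamma\models\Delta$ over all structures satisfying Av.
3. $\Gamma\models\Delta$ over all roomy structures.
4. $\Gamma\models\Delta$ over all small-supported structures.

## 4. Proof of Theorem A

The implication (3)⇒(4) is immediate.

### 4.1 Roomy structures satisfy Av: (2)⇒(3)

Suppose $\sigma\in G$ preserves $U$ and fixes $\mathrm{ex}(\varphi)$ pointwise. Then $\sigma$ fixes the atoms written in $\varphi$, commutes with the permutations written in $\varphi$, and preserves the range of each quantifier. By induction, $\varphi$ has the same truth value under $\varsigma$ and under $X\mapsto\sigma\varsigma(X)$.

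Now take an instance of Av in a roomy structure, and let $\vec x,\vec y$ be a valuation satisfying $\varphi$. Choose a common bounded support $B$ of these elements with $U\setminus B$ large. Let $\sigma$ swap $E$ into the large set
$$\Bigl(U\cap\bigcap_ip(X_i)\Bigr)\setminus\bigl(B\cup\mathrm{ex}(\varphi)\bigr).$$
Then $\sigma\vec x,\sigma\vec y$ satisfies $\varphi$.

By Lemma 1, $B\cap p(Y_j)$ supports $y_j$, so $\sigma y_j=y_j$. Likewise $\sigma x_i$ is supported by $\sigma(B\cap p(X_i))\subseteq p(X_i)\setminus E$. Thus $\sigma\vec x$ provides the required witnesses. ∎

### 4.2 Soundness: (1)⇒(2)

Fix a structure $M$ satisfying Av. After renaming free unknowns, Av says the following.

> **(∗)** Suppose an assignment satisfies $\varphi$, and the value of each free unknown $X$ is supported by a regular set $R_X$. Let $E\subseteq U\setminus\mathrm{ex}(\varphi)$ be small. Then $\varphi$ is satisfied by an assignment whose value at each $X$ is supported by $R_X\setminus E$, and is unchanged whenever $R_X\cap E=\varnothing$.

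To prove $(\forall R)$ sound, we let parameters use extra atoms of $U$ that the sequent does not mention. For small $F$, call an assignment **$F$-loose** if the value of each parameter $c$ is supported by $p(c)\cup(U\setminus F)$. We need four facts.

**(i)** *An $F$-loose assignment extends to any further parameters.*

Apply (∗) to $X=X$, with $R_X=U$ and $E=U\cap F$. This shows that each sort has an element supported by $U\setminus F$.

**(ii)** *If $r$ is ground, $\mathrm{at}(r)\subseteq F$, and $\varsigma$ is $F$-loose, then $\mathrm{fa}(r)\cup(U\setminus F)$ supports $[\![r]\!]_\varsigma$.*

This is an induction on $r$. For $\pi\cdot c$, use that $\pi$ fixes $U\setminus F$ pointwise. For $[a]s$, use the support condition on abstractions. The other cases follow from equivariance.

**(iii)** *For ground $\chi$, whether some $F$-loose assignment satisfies $\chi$ does not depend on the small set $F\supseteq\mathrm{at}(\chi)$.*

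It suffices to compare sets $F\subseteq F'$. Every $F'$-loose assignment is $F$-loose. For the converse, apply (∗) with $R_c=p(c)\cup(U\setminus F)$ and $E=(U\cap F')\setminus F$.

**(iv)** *Let $\mathrm{at}(\chi)\subseteq F_0\subseteq F$, with $F$ small. Suppose an $F$-loose assignment satisfies $\chi$ and gives each free non-parameter $X$ a value supported by $p(X)$. Then the values of the non-parameters alone can be changed, keeping $\chi$ true, so that each is supported by $(p(X)\cap F_0)\cup(U\setminus F)$.*

Apply (∗) with $E=(U\cap F)\setminus F_0$. For a parameter of $\chi$, take $R_c=p(c)\cup(U\setminus F)$. This misses $E$, since $p(c)\subseteq F_0$. For a non-parameter, take $R_X=(p(X)\cap F_0)\cup(U\setminus F_0)$. This contains $p(X)$, since $p(X)\setminus U\subseteq F_0$.

Call a sequent *refutable* if some $F$-loose assignment makes its left side true and its right side false, where $F$ contains its set $\mathrm{at}$. By (iii), the choice of $F$ does not matter.

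We claim that no derivable sequent is refutable. At each axiom or rule we may, by (iii) and (i), assume that $F$ contains $\mathrm{at}$ of all the finitely many formulas and terms involved, and that all their parameters have values.

*Axioms.* A member of $\mathrm{Cl}(\Gamma)$ is obtained in finitely many steps, and each step preserves truth under an $F$-loose assignment. This is clear for (C1). It follows from equivariance for (C2), and from injectivity for (C4). For (C3), we have $\mathrm{mv}(\pi)\subseteq F$ after enlarging $F$, so $\pi$ fixes pointwise the support given by (ii). Hence axioms are not refutable.

*Weakening and implication rules.* An assignment refuting the conclusion refutes a premise.

*Rule $(\forall L)$.* Since $p(X)\triangle U\subseteq F$, we have $\mathrm{fa}(r)\cup(U\setminus F)\subseteq p(X)$. By (ii), the value of $r$ lies in the range of the quantifier. So an assignment refuting the conclusion refutes the premise.

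*Rule $(\forall R)$.* Suppose an assignment refutes the conclusion. Then some value of $X$ supported by $p(X)$ falsifies $\varphi$. Apply (iv) to $\neg\varphi$, with $F_0=\mathrm{at}(\forall X.\varphi)$. We obtain a falsifying value supported by $p(c)\cup(U\setminus F)$, without changing any parameter. Assigning this value to $c$ refutes the premise.

This proves the claim.

Finally, suppose a valuation in $M$ makes $\Gamma$ true and $\Delta$ false. Take any finite part of this pair, and a small $F$ containing its set $\mathrm{at}$ and the set $F_0$ from the definition of admissibility. A valuation is $F$-loose. Apply (iv) to the conjunction of the non-ground formulas in the finite part, negating those from $\Delta$. The result refutes the corresponding finite part of $(\Gamma^\circ,\Delta^\circ)$. Hence (1) fails. ∎

### 4.3 Completeness: (4)⇒(1)

Call a pair of sets of ground formulas *consistent* if no finite part of it is derivable. Suppose $(\Gamma^\circ,\Delta^\circ)$ is consistent.

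**Saturation.** We extend this pair to a consistent pair $(\Gamma^*,\Delta^*)$, over a set $K$ of parameters, with the following properties.

* If $\varphi\Rightarrow\psi\in\Gamma^*$, then $\varphi\in\Delta^*$ or $\psi\in\Gamma^*$.
* If $\varphi\Rightarrow\psi\in\Delta^*$, then $\varphi\in\Gamma^*$ and $\psi\in\Delta^*$.
* If $\forall X.\varphi\in\Gamma^*$, then $\varphi[r/X]\in\Gamma^*$ for every ground $r$ over $K$ of the right sort with $\mathrm{fa}(r)\subseteq p(X)$.
* If $\forall X.\varphi\in\Delta^*$, then $\varphi[c/X]\in\Delta^*$ for some $c\in K$ with $p(c)\subseteq p(X)$.

Any single requirement can be met while preserving consistency, by weakening and the corresponding rule. For the last requirement, use a new parameter as in $(\forall R)$. Unions of chains of consistent pairs are consistent.

Start with the parameters already present, and add one with empty permission set for each base sort. In one round, meet by transfinite recursion all requirements arising from the formulas and parameters present at the start of that round. The union of $\omega$ rounds is as required.

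By consistency, $\mathrm{Cl}(\Gamma^*)$ is disjoint from $\Delta^*\cup\{\bot\}$.

**The structure.** Let $M_\alpha$ be the set of ground terms over $K$ of sort $\alpha$, modulo the equations in $\mathrm{Cl}(\Gamma^*)$. Write $\bar r$ for the class of $r$. Interpret the action and the operations syntactically, and let $P$ hold of $\bar r$ when $P(r)\in\mathrm{Cl}(\Gamma^*)$.

These definitions are well defined and equivariant by (C1) and (C2). The injectivity conditions follow from (C4). By (C3), the small set $\mathrm{fa}(r)$ supports $\bar r$. Every sort has a term with free atoms in $U$, by induction on sorts.

For the condition on abstractions, suppose a bounded set $B$ supports $\bar r$. Then both $B\cup\{a\}$ and $\mathrm{fa}(r)\setminus\{a\}$ support $[a]\bar r$. By Lemma 1, so does $B\setminus\{a\}$.

Thus $M$ is a small-supported structure. The map $c\mapsto\bar c$ is a valuation under which each term denotes its own class.

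**Representatives.** Suppose a regular set $S$ supports $\bar r$. Let $\sigma$ swap $\mathrm{fa}(r)\setminus S$ into $S\setminus\mathrm{fa}(r)$. It fixes pointwise the support $S\cap\mathrm{fa}(r)$ of $\bar r$. So $\sigma\cdot r$ represents the same element as $r$, and $\mathrm{fa}(\sigma\cdot r)\subseteq S$.

**Truth.** By induction on the number of logical symbols, members of $\Gamma^*$ are true and members of $\Delta^*$ are false. An atomic formula is true exactly when it lies in $\mathrm{Cl}(\Gamma^*)$, which settles the base case. The cases of implications, and of universal formulas in $\Delta^*$, follow directly from saturation. If $\forall X.\varphi\in\Gamma^*$, every element in the range of $X$ has a representative with free atoms in $p(X)$, so saturation applies again.

Give each original free non-parameter $X$ the value of the parameter that replaced it. This value is supported by $p(X)$. We obtain a valuation making $\Gamma$ true and $\Delta$ false, so (4) fails. ∎

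## 5. Consequences and sharpness

**Corollary 2.** Cut is admissible. A set of sentences has a small-supported model if each finite subset has one.

*Proof.* The argument of §4.2 also covers cut: an assignment refuting the conclusion, extended to the cut formula, refutes a premise. Theorem A then supplies a cut-free derivation. Compactness follows because condition (1) refers only to finite subsets. ∎

**Corollary 3.** A structure satisfies the same sentences as some small-supported structure if and only if it satisfies Av. In particular, every roomy structure is elementarily equivalent to a small-supported one.

*Proof.* Small-supported structures satisfy Av by §4.1. Conversely, if $M$ satisfies Av, apply Theorem A with $\Gamma$ the theory of $M$ and $\Delta=\varnothing$. ∎

The class in Theorem A(2) cannot be enlarged, since any other structure falsifies an instance of Av. For classes defined by a bound on supports, the exact condition is as follows.

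**Corollary 4.** Let $I$ be an ideal of bounded sets that contains all small sets. Consider the structures in which every element has a support in $I$. They have the same consequence relation on sentences as the small-supported structures, in every signature, if and only if no $U_\nu$ belongs to $I$.

*Proof.* If no $U_\nu$ belongs to $I$, these structures are roomy and include the small-supported ones. So Theorem A applies.

For the converse we adapt [G, Proposition 7.7]. Suppose $U_\nu\in I$, and take $a\in U_\nu$ and $b\in\mathbb A_\nu\setminus U$. Let $X:\tau$ and $Y:\nu$ have permission set $U$. The sentence
$$\bigl(\exists X\forall Y.P(Y,X)\bigr)\ \Rightarrow\ \exists X\bigl((a\,b)\cdot X=X\wedge\forall Y.P(Y,X)\bigr)$$
follows from Av with $E=\{a\}$. It fails when $M_\tau$ is the orbit of the set $U_\nu$ and $P$ is membership. There the only witness to the antecedent is $U_\nu$, which $(a\,b)$ moves. ∎

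**Corollary 5.** Let $\mathbb A'\subseteq\mathbb A$, with $U\cap\mathbb A'$ and $\mathbb A'\setminus U$ large. Read sentences over $(\mathbb A',U\cap\mathbb A')$ as sentences over $(\mathbb A,U)$ by adding $U\setminus\mathbb A'$ to their permission sets. A set of such sentences has a roomy model over $\mathbb A'$ if and only if it has one over $\mathbb A$.

*Proof.* By Theorem A it suffices to compare derivations. A derivation over $\mathbb A'$ is also one over $\mathbb A$.

Conversely, a derivation over $\mathbb A$, including the justification of its axioms, involves only a small set of atoms. Some member of $G$ moves this set into $\mathbb A'$ while preserving $U$ and fixing $\mathrm{at}$ of the end-sequent pointwise. Renaming atoms, permutations and permission sets by it preserves all the rules. ∎

### Comparison with [G]

Take $\kappa=\omega$ and countably many atoms. Medium-support structures lie between the finitely supported and the roomy ones. So Theorem A contains [G, Theorem 7.15], and our calculus is strongly complete for medium support. Two points concern [G, Theorem 6.8].

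**Roominess.** The definitions of [G] require every support, including that of a tuple, to lie in a set $\pi U$. Read literally, this forces roominess.

To see this, let $a\in\mathrm{supp}(x)\cap\mathbb A_\nu$, and take distinct $b_1,\dots,b_k\in\mathbb A_\nu\setminus(U\cup\mathrm{supp}(x))$. The tuple $(x,(a\,b_1)x,\dots,(a\,b_k)x)$ has support $\mathrm{supp}(x)\cup\{b_1,\dots,b_k\}$. A set $\pi U$ containing this support omits at least $k$ atoms of $U_\nu$. Since $k$ is arbitrary, $U_\nu\setminus\mathrm{supp}(x)$ is infinite.

On this reading, Theorem A extends [G, Theorem 6.8], for admissible theories, from equations to all first-order formulas. The countermodels of [G, Propositions 7.7 and 8.2] use elements whose support contains all of $U$, so they are not roomy.

**Admissibility cannot be dropped, even for equations.** Let $C$ be a constant with permission set $U$, and let $0,1$ be nullary term-formers. Let $a_0,a_1,\dots$ be distinct atoms of $U_\nu$ that omit infinitely many atoms of $U_\nu$. Consider the axioms
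$$f(a_i,a_j,C)=0,\qquad f(a_j,a_i,C)=1\qquad(i<j).$$

If $C$ has finite support, swapping two atoms $a_i,a_j$ outside that support gives $0=1$. But there is a roomy model with $0\ne1$. Interpret the sort of $C$ by the orbit of the sequence $(a_i)$, and $C$ by that sequence. Let $f(a,b,l)$ be $0$ if $a$ precedes $b$ in $l$, and $1$ otherwise.

Thus [G, Theorem 6.8] needs a restriction when infinite axiom sets contain such constants.

## 6. Which permission sets and permutations admit completeness

From now on $\kappa=\omega$, there is one name sort $\nu$, and $\mathbb A$ is countable. **All structures in this section are finitely supported.** We write $\mathrm{supp}(x)$ for the least finite support of $x$. Recall that if $b\notin\mathrm{supp}(x)$ and $a\neq b$, then $(a\,b)x=x$ if and only if $a\notin\mathrm{supp}(x)$.

A **dialect** consists of a family $\mathcal P$ of coinfinite sets of atoms, at least one of them infinite, and a group $H\supseteq G$ of bijections of $\mathbb A$. Its sentences quantify over unknowns with permission sets in $\mathcal P$, and may contain $\pi\cdot X$ for any $\pi\in H$.

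Such a $\pi$ acts on $x$ as does any finite permutation that agrees with it on $\mathrm{supp}(x)$. This action is forced if supports are to be supports for $H$, as in [G, §8.2]. Equations are read as their universal closures.

Consider three conditions.

* **(P)** Each $\pi\in H$ moves only finitely many atoms of each $S\in\mathcal P$.
* **(E)** Any two members of $\mathcal P$ have finite symmetric difference.
* **(I)** Any finitely many members of $\mathcal P$ have infinite intersection.

Condition (E) implies (I).

**Theorem B.** Consequence over finitely supported structures behaves as follows.

| Dialect | Equational consequence | First-order consequence |
|---|---|---|
| (P) and (E) | compact, r.e. | compact, r.e. |
| (P) and (I), not (E) | compact, r.e. | not compact, $\Pi^1_1$-complete |
| (P) fails or (I) fails | not compact, $\Pi^0_2$-complete | not compact, $\Pi^1_1$-complete |

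The decision problems take as input a finite signature, a finite theory and a goal. For the upper bounds we assume the dialect is effectively presented. That is, permission sets and permutations are uniformly computable from codes, and the finite sets in (P) and (E) can be computed when those conditions hold.

The syntax of [G, §§2–7] and that of [G, §8.1] lie in the first row. Two nested infinite permission sets with infinite difference give the second row. The shift of [G, §8.2] maps $\mathbb A^<$ onto a proper subset of itself, so it violates (P) and gives the third row.

We repeatedly use the following observation.

> **(M)** Let $S$ be infinite. Given finitely many elements and a finite partial injection from $\mathbb A$ into $S$, some finite permutation extends the injection and moves the supports of all the elements into $S$.

### 6.1 The positive cases

Under (P), replace each $\pi\cdot X$ by $\rho\cdot X$, where $\rho$ is finite and agrees with $\pi$ on $p(X)$. This does not change its meaning. Choose an infinite $U\in\mathcal P$. Under (E), every permission set is regular, so Theorem A gives the first row.

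Now assume (P) and (I). Let an equation have unknowns $X_i$ with permission sets $S_i$. Let $F$ be the finite set of atoms written in it or moved by its permutations.

The equation holds in a structure if and only if it holds for all $\vec x$ with $\mathrm{supp}(x_i)\cap F\subseteq S_i$. Indeed, a finite permutation fixing $F$ moves all the other atoms of these supports into $\bigcap_iS_i\setminus F$, and it preserves the truth value of the equation.

We may therefore replace each $S_i$ by the regular set $(S_i\cap F)\cup(U\setminus F)$. Theorem A again applies.

### 6.2 First-order lower bound

Suppose (P) or (E) fails. Then there is $S\in\mathcal P$ for which one of the following holds. In each case we define a formula with a free unknown $Y:\nu$.

* Some $\pi\in H$ makes $D=S\cap\mathrm{mv}(\pi)$ infinite. Put $\mathrm{At}(Y):=\neg(\pi\cdot Y\approx Y)$.
* Some $S'\in\mathcal P$ makes $D=S\setminus S'$ infinite. Put $\mathrm{At}(Y):=\neg\exists Z.\,Z\approx Y$, where $p(Z)=S'$.

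Here $\approx$ is a binary predicate on $\nu$, except that it is equality when $S'$ is finite. All unknowns other than $Z$ have permission set $S$.

Take base sorts $N$ and $\tau$, a binary predicate $<$ on $N$, and a term-former $\ell:(\tau,\nu)N$. Write $m\sim n$ for $\neg(m<n)\wedge\neg(n<m)$. Fix distinct $a,b\in S$. Let $\Omega$ be the conjunction of these axioms.

1. $\approx$ is an equivalence relation, and $\forall Y\,(Y\approx a\vee Y\approx b\vee(a\,b)\cdot Y\approx Y)$.
2. $\sim$ is an equivalence relation respected by $<$, and $<$ induces a strict linear order without maximum on its classes.
3. $\forall X,Y,Y'\,(Y\approx Y'\Rightarrow\ell(X,Y)\sim\ell(X,Y'))$.
4. $\forall n\,\exists X\,\forall m\,\bigl(m<n\Rightarrow\exists Y(\mathrm{At}(Y)\wedge\ell(X,Y)\sim m)\bigr)$.

**Lemma 6.** In every model of $\Omega$, the elements of sort $N$ supported by $S$ form, modulo $\sim$, a copy of $(\mathbb N,<)$. Moreover, $\Omega$ has a model in which $N$ is $(\mathbb N,<)$ with trivial action.

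*Proof.* By (M), $\approx$ is an equivalence relation on all of $M_\nu$. Its classes $\bar y$ form a $G$-set, with $\mathrm{supp}(\bar y)\subseteq\mathrm{supp}(y)$.

Let $y$ be supported by $S$ and satisfy At. We first show that $y$ is equivalent to an atom of $S$.

Suppose $\mathrm{supp}(\bar y)$ were empty. Then $\rho y\approx y$ for all finite $\rho$. In the first case this gives $\pi y\approx y$. In the second case it makes $y$ equivalent to an element supported by $S'$: use (M) if $S'$ is infinite, and $y$ itself if $S'$ is finite. Both contradict $\mathrm{At}(y)$.

So choose $d\in\mathrm{supp}(\bar y)\subseteq S$. By (M), choose $\rho$ with $\rho(d)=a$ and $\mathrm{supp}(\rho y)\subseteq S\setminus\{b\}$. Then $(a\,b)$ moves the class of $\rho y$. By axiom 1, $\rho y$ is equivalent to an atom, and hence so is $y$. That atom must be $d$, since $d\in\mathrm{supp}(\bar y)$.

Next let $x\in M_\tau$ be supported by $S$. For distinct $d,d'\in S\setminus\mathrm{supp}(x)$, the swapping $(d\,d')$ exchanges $\ell(x,d)$ and $\ell(x,d')$. Equivariance and asymmetry of $<$ give $\ell(x,d)\sim\ell(x,d')$. So the elements $\ell(x,d)$, for $d\in S$, meet only finitely many $\sim$-classes.

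By axioms 3 and 4, every $\sim$-class therefore has finitely many predecessors. The order is nonempty and has no maximum, so it is $(\mathbb N,<)$.

For the last assertion, let $M_\tau$ be the set of finite partial functions from $\mathbb A$ to $\mathbb N$. Let $\ell$ be evaluation, with default value $0$, and let $\approx$ be equality on $M_\nu=\mathbb A$. Then At defines the infinite set $D$, and all four axioms hold. ∎

Consider equality-free first-order sentences $\psi$ in $<$ and further relation symbols. Deciding whether $\psi$ holds in some expansion of $(\mathbb N,<)$ is $\Sigma^1_1$-hard. Indeed, equality and the numerals are definable from $<$, the graphs of addition and multiplication are determined by their recursion equations, and every $\Sigma^1_1$ set has an arithmetical definition preceded by one existential set quantifier [R].

Let $\psi^*$ be $\psi$ read on the sort $N$, together with the assertion that its relations respect $\sim$. By Lemma 6, $\psi$ holds in an expansion of $(\mathbb N,<)$ if and only if $\Omega\wedge\psi^*$ has a model. Hence validity is $\Pi^1_1$-hard.

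For non-compactness, add a nullary term-former of sort $N$. Add to $\Omega$, for each $k$, a sentence saying that its value has at least $k$ inequivalent predecessors. By Lemma 6, this theory is finitely satisfiable but has no model.

### 6.3 Equational lower bound

Let $h(e,k)$ be primitive recursive, with value $0$ exactly when a new element enters the $e$-th r.e. set at stage $k$. The set
$$\mathrm{Inf}=\{e:h(e,k)=0\text{ for infinitely many }k\}$$
is $\Pi^0_2$-complete [R].

Use a base sort $N$ with $0$ and successor $s$, and write $\underline k$ for numerals. Unless stated otherwise, unknowns have a fixed infinite permission set $S$. Our theories contain the primitive recursion equations defining $h$, and the equation $\mathrm{imp}(0,Z)=Z$. By (M), these hold for all values of their unknowns. In particular, $h$ computes correctly on numerals in every model.

Say that a term of sort $N$ *holds* if its value is $0$. The clause $t_1,\dots,t_n\to t$ abbreviates the equation
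$$\mathrm{imp}(t_1,\dots\mathrm{imp}(t_n,t)\dots)=0,$$
and the clause $t$ alone abbreviates $t=0$. In any model of a clause, if its premises hold then so does its conclusion.

In our countermodels, $N$ is $\mathbb N$ with trivial action and the intended arithmetic functions, with $\mathrm{imp}(0,n)=n$ and $\mathrm{imp}(m+1,n)=0$. There a clause has its usual meaning, and we describe $N$-valued term-formers as relations.

Below, $X,Y,X_i$ have a base sort $\tau$, and $K$ has sort $N$.

**Case 1: (P) fails.** Choose $S$ and $\pi$ with $S\cap\mathrm{mv}(\pi)$ infinite, and distinct $a,b\in S$. The theory $T_e$ has the further clauses
$$R(X,X,K),$$
$$R(X,Y,K)\to R(X,(a\,b)\cdot Y,s(K)),$$
$$R(X,Y,K),\ h(\underline e,K)\to Q(X,Y).$$
The goal is $Q(X,\pi\cdot X)=0$.

Suppose $e\in\mathrm{Inf}$, and take an element $x$ of sort $\tau$ in a model of $T_e$. By (M), the clauses hold for all elements, and with any swapping in place of $(a\,b)$. Since $x$ has finite support, $\pi x$ is obtained from $x$ by some number $n$ of swappings. So $R(x,\pi x,\underline k)$ holds for all $k\ge n$. Choosing such a $k$ with $h(e,k)=0$ gives the goal.

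Suppose instead that $h(e,k)\ne0$ for all $k>k_0$. Let $M_\tau$ be the set of finite lists of atoms. Let $R(x,y,k)$ say that $y$ is obtained from $x$ by at most $k$ swappings, and let $Q(x,y)$ be $R(x,y,k_0)$. These relations are equivariant and satisfy $T_e$. The goal fails at a list of $2k_0+1$ distinct atoms of $S\cap\mathrm{mv}(\pi)$, because $k_0$ swappings move at most $2k_0$ atoms.

**Case 2: (I) fails.** Let $S_1,\dots,S_n\in\mathcal P$ have intersection of finite size $w$, and let $p(X_i)=S_i$. Take an infinite $S\in\mathcal P$, an atom $a\in S$, and a term-former $g:([\nu]\tau)\tau$. Now $T_e$ has the further clauses
$$O(X_1,\dots,X_n),\qquad O(X,\dots,X)\to R(X,K),$$
$$R(g([a]X),K)\to R(X,s(K)),\qquad R(X,K),\ h(\underline e,K)\to Q(X).$$
The goal is $Q(X)=0$.

In any model of $T_e$, we show by induction on $k$ that $R(x,\underline k)$ holds whenever $|\mathrm{supp}(x)|\le k$. If the support is empty, use the first two clauses. Otherwise choose $d\in\mathrm{supp}(x)$. Then $g([d]x)$ has strictly smaller support, and the third clause applies by (M). Thus $e\in\mathrm{Inf}$ implies the goal.

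If $h(e,k)\ne0$ for all $k>k_0$, let $M_\tau$ be the set of finite sets of atoms, and put $g([d]x)=x\setminus\{d\}$. Define
$$O(\vec x)\iff\Bigl|\bigcap_ix_i\Bigr|\le w,\qquad R(x,k)\iff|x|\le k+w,\qquad Q(x)\iff|x|\le k_0+w.$$
This is a model of $T_e$, and the goal fails at any sufficiently large finite subset of $S$.

In both cases, $T_e$ entails the goal if and only if $e\in\mathrm{Inf}$. This proves $\Pi^0_2$-hardness.

For non-compactness, replace the last clause by the clauses $R(\dots,\underline k)\to Q(\dots)$ for all $k\in\mathbb N$. The arguments above show that the whole theory entails the goal and that no finite part does.

### 6.4 Upper bounds

**First-order consequence is $\Pi^1_1$.** A satisfiable sentence has a countable model. To obtain one, take an element of each sort and close under finite permutations, the operations, and witnesses for subformulas, as in the usual Löwenheim–Skolem argument. Supports are unchanged in a subset closed under the action.

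A countable structure, its support function and its satisfaction relation can be coded by a set of integers subject to arithmetical conditions. So satisfiability is $\Sigma^1_1$.

**Equational consequence is $\Pi^0_2$.** Let $T$ be a finite equational theory and $\varepsilon(\vec X)$ the goal. By adding dummy unknowns with an infinite permission set, assume that $\vec X$ includes an unknown of each base sort.

For ground $r$ and $\pi\in H$, read $\pi\cdot r$ as $\rho\cdot r$, where $\rho$ is finite and agrees with $\pi$ on $\mathrm{fa}(r)$. This has the intended value under every valuation.

Since supports are finite, $T\models\varepsilon$ if and only if $T\models\varepsilon[\vec c/\vec X]$ for every choice of finite sets $p(c_i)\subseteq p(X_i)$. It suffices to show that the latter relation is r.e., uniformly in that choice.

For each axiom $\eta(\vec Y)$ of $T$ and all ground terms $\vec r$ over $\vec c$ of the right sorts, choose $b_j\notin\mathrm{fa}(r_j)$ and form the implication
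$$\Bigl(\bigwedge_j\ \bigwedge_{a\in\mathrm{fa}(r_j)\setminus p(Y_j)}(a\,b_j)\cdot r_j=r_j\Bigr)\Rightarrow\eta[\vec r/\vec Y].$$
Its antecedent says exactly that $p(Y_j)$ supports the value of $r_j$ for each $j$. Let $T'$ be the r.e. set of all these implications.

Every model of $T$ satisfies $T'$ under every valuation. Conversely, if a valuation satisfies $T'$, the values of the ground terms over $\vec c$ form a substructure satisfying $T$. So $T$ and $T'$ entail the same ground equations over $\vec c$.

The formulas of $T'$ are ground, quantifier-free, and use only finite permutations. By Theorem A, their consequences of this kind are uniformly r.e. This completes the proof of Theorem B. ∎

### Two remarks

The proof in §6.2 uses equality only when $S'$ is finite. So finite-support validity is $\Pi^1_1$-complete for equality-free PNL with shift as well.

The convention of [G] that structures need not be standard is essential to Theorem A. If we require $M_\nu=\mathbb A$ and quantify over $\nu$, then §6.2 works with $\mathrm{At}:=\neg\bot$ and gives $\Pi^1_1$-hardness in every dialect. If all unknowns have base sorts, however, the structure built in §4.3 is standard. In that case Theorem A gives completeness for standard finitely supported structures too.

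## References

[C] J. Cheney, Completeness and Herbrand theorems for nominal logic, *J. Symbolic Logic* 71 (2006).

[CP] R. A. Clouston and A. M. Pitts, Nominal equational logic, *Electron. Notes Theor. Comput. Sci.* 172 (2007).

[DG] G. Dowek and M. J. Gabbay, Permissive-nominal logic: first-order logic over nominal terms and sets, *ACM Trans. Comput. Logic* 13(3) (2012). arXiv:2312.16480.

[G] M. J. Gabbay, Finite and infinite support in nominal algebra and logic: nominal completeness theorems for free, *J. Symbolic Logic* 77 (2012). arXiv:1112.0923. Numbering follows the arXiv version.

[GM] M. J. Gabbay and A. Mathijssen, Nominal (universal) algebra: equational logic with names and binding, *J. Logic Comput.* 19 (2009).

[GMN] A. Gacek, D. Miller and G. Nadathur, Combining generic judgments with recursive definitions, *LICS* 2008. arXiv:0802.0865.

[P] A. M. Pitts, Nominal logic, a first order theory of names and binding, *Inform. and Comput.* 186 (2003), 165–193.

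[R] H. Rogers, *Theory of Recursive Functions and Effective Computability*, McGraw-Hill, 1967.

[T] A. Tiu, A logic for reasoning about generic judgments, *LFMTP* 2006.
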